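\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}

\begin{document}

\title{{\Large \bf Non-simplicity of time-changed Loewner hulls\\ via first passage times}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kobayashi, Lind and Starnes proved that a Brownian motion, time-changed by an independent inverse subordinator of index $\alpha\in(0,1)$, does not generate a simple Loewner curve. We give a short, elementary proof. It follows one real point under the Loewner flow, using a differential inequality, the Laplace transform of a Brownian hitting time, and a union bound. The proof shows that the hull meets the positive real axis immediately. A variant removes the hypothesis of regular variation.\par\vspace{3mm}

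\noindent\textit{key words:} Loewner equation, inverse subordinator, first passage time
\end{abstract}

\section{Introduction}

The Loewner equation driven by a small multiple of a standard Brownian motion $B$ generates a simple curve, while a large multiple generates a non-simple one \cite{RS}. A common model of subdiffusion replaces $B_t$ by $B_{E_t}$, where $E$ is the inverse of an independent subordinator. Kobayashi, Lind and Starnes showed that this replacement destroys the simple phase. Our purpose is to give a simpler proof of their main theorem, in the general form stated in Section 4.1 of \cite{KLS}. As in that paper, subordinators have no drift and no killing.

\begin{thm}[Theorem 1.1 in \cite{KLS}]\label{main}
Suppose that $D$ is a subordinator with infinite L\'evy measure, and that its Laplace exponent varies regularly at $\infty$ with index $\alpha\in(0,1)$. Let $E$ be its inverse, let $B$ be an independent Brownian motion, and let $\kappa>0$. Then with probability one, $\lambda(t)=\kappa B_{E_t}$ fails to generate a simple curve.
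\end{thm}

We prove the following more precise statement about the hulls $K_t$ of $\lambda$:
\begin{equation}\label{goal}
\text{almost surely, } K_t\cap(0,\infty)\neq\emptyset \text{ for every } t>0.
\end{equation}
The idea is that $\lambda$ chases a real point. If $\lambda$ needs time $\Delta$ to reach the current position of the point, then the point meanwhile advances by at most $2\sqrt\Delta$. For the time-changed Brownian motion, a small rise $h$ takes much less time than $h^2$. So with high probability our bound on the gap is halved in every round, and the point is caught.

The proof in \cite{KLS} reverses both $B$ and $D$ at a hitting time of $B$. It identifies the reversed Brownian path with a Bessel process by a theorem of Williams \cite{Wil}, and bounds that process by the integral test of Shiga and Watanabe \cite{SW}. It bounds the reversed subordinator by Fristedt's test (Proposition 47.17 in \cite{Sato}) together with a Tauberian theorem. It then applies the non-simplicity criterion of Lind and Robins \cite{LR}. We use none of these results, and no time reversal or stochastic calculus. Regular variation enters only through its definition, in a ratio test. With a few more lines it can be avoided altogether:

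\begin{prop}\label{general}
Theorem \ref{main} and statement \eqref{goal} remain true without the assumption of regular variation.
\end{prop}

Several ingredients have precedents. Looking for non-simplicity at a first passage time of $B$ is the idea of \cite{KLS}. Our Lemma \ref{chase} is a discrete relative of the criterion in \cite{LR}, which captures a real point by comparison with the driving function $4\sqrt{T-t}$. The bound $2\sqrt\Delta$ is the standard comparison with a constant driving function. It is used, for instance, by Zhang and Zinsmeister \cite{ZZ}, who also observe that capture occurs only at record times of $\lambda$. The Laplace transform in Lemma \ref{tail} is an instance of Bochner's subordination (see \cite{Sato}), and summing tail bounds over dyadic scales is the classical way to bound the growth of a subordinator.

Section \ref{background} fixes the notation. Section \ref{mainproof} contains the whole proof of Theorem \ref{main}. Section \ref{extension}, which that proof does not use, establishes Proposition \ref{general}.

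\section{Background}\label{background}

\subsection{Loewner Equation}

Given a continuous $\lambda:[0,\infty)\to\mathbb R$ with $\lambda(0)=0$, and $z\ne0$ in the closed upper halfplane $\overline{\mathbb H}$, the solution of
\[
\partial_t g_t(z)=\frac{2}{g_t(z)-\lambda(t)},\qquad g_0(z)=z
\]
exists until the denominator reaches zero. The \textit{hull} $K_t$ consists of $0$ and the points $z$ for which this happens by time $t$. In particular, if $x>0$ and $x\notin K_T$, then $g_t(x)-\lambda(t)$ is continuous and positive on $[0,T]$.

Following \cite{KLS}, we say that $\lambda$ \textit{generates a simple curve} if $K_t=\gamma[0,t]$ for all $t$, where $\gamma$ is a simple curve lying in the open halfplane $\mathbb H$ except for $\gamma(0)=0$. In that case $K_t\cap\mathbb R=\{0\}$, so \eqref{goal} implies the conclusion of Theorem \ref{main}.

\subsection{Subordinators and Passage Times}

Let $D$ be a subordinator with L\'evy measure $\nu$, where $\nu(0,\infty)=\infty$ and $\int(y\wedge1)\,\nu(\mathrm dy)<\infty$. Its \textit{Laplace exponent} $\psi$ is given by
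\[
\E\bigl[e^{-uD_s}\bigr]=e^{-s\psi(u)},\qquad \psi(u)=\int_0^\infty(1-e^{-uy})\,\nu(\mathrm dy).
\]
The paths of $D$ increase strictly from $0$ to $\infty$. Hence the \textit{inverse} $E_t=\inf\{s>0:D_s>t\}$ is continuous and non-decreasing, and $E_{D_s}=s$ for all $s\ge0$.

For $a\geq0$, let $\tau_a=\inf\{s\ge0:\kappa B_s=a\}$. These times are a.s.\ finite, and we recall the textbook formula (see Chapters II and III of \cite{RY})
\begin{equation}\label{hitting}
\E\bigl[e^{-q(\tau_{a+h}-\tau_a)}\bigr]=e^{-h\sqrt{2q}/\kappa},\qquad a,h,q\geq0.
\end{equation}
Set $S_a=D_{\tau_a}$. Since $E$ maps $[0,S_a]$ onto $[0,\tau_a]$ and $E_{S_a}=\tau_a$, the function $\lambda(t)=\kappa B_{E_t}$ satisfies
\begin{equation}\label{record}
\lambda(S_a)=\max_{[0,S_a]}\lambda=a\qquad\text{for all }a\ge0.
\end{equation}

\section{Hulls of Time-Changed Brownian Motion}

\subsection{Capture of Real Points}\label{mainproof}

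Theorem \ref{main} follows from two lemmas. The first is deterministic and describes the chase. The second bounds the duration of one round.

\begin{lemma}\label{chase}
Let $h_0,h_1,\ldots$ be positive numbers with $T=\frac14\sum_{n\geq1}h_n^2<\infty$, and set $a_0=0$ and $a_{n+1}=a_n+h_n$. Suppose that a continuous function $\lambda:[0,\infty)\to\mathbb R$ and times $0=t_0\le t_1\le\cdots$ satisfy
\[
\lambda(t_n)=\max_{[0,t_n]}\lambda=a_n
\qquad\text{and}\qquad
2\sqrt{t_{n+1}-t_n}\leq h_{n+1}
\]
for all $n\geq0$. Then $h_0\in K_T$.
\end{lemma}

\begin{proof}
Suppose not, and let $X(t)=g_t(h_0)$. Then $X-\lambda$ has a positive minimum on $[0,T]$, and this interval contains every $t_n$.

We claim that $X(t_n)\leq a_{n+1}$ for all $n$. Equality holds for $n=0$. On $[t_n,t_{n+1}]$ we have $\lambda\leq a_{n+1}$, so with $y_+=\max\{y,0\}$,
\[
\frac{\mathrm d}{\mathrm dt}\,(X-a_{n+1})_+^2=\frac{4\,(X-a_{n+1})_+}{X-\lambda}\leq4 .
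\]
Thus $X(t_n)\leq a_{n+1}$ implies $X(t_{n+1})\leq a_{n+1}+2\sqrt{t_{n+1}-t_n}\leq a_{n+2}$, which proves the claim. But now $X(t_n)-\lambda(t_n)\leq h_n\to0$, a contradiction.
\end{proof}

\begin{lemma}\label{tail}
For $a\geq0$ and $h,t>0$,
\[
\P(S_{a+h}-S_a>t)\leq\frac{3h}{\kappa}\sqrt{\psi(1/t)}.
\]
\end{lemma}

\begin{proof}
Let $\Delta=S_{a+h}-S_a$. Conditioning on $B$, which is independent of $D$, and then using \eqref{hitting}, we get
\[
\E\bigl[e^{-\Delta/t}\bigr]
=\E\bigl[e^{-\psi(1/t)(\tau_{a+h}-\tau_a)}\bigr]
=e^{-h\sqrt{2\psi(1/t)}/\kappa}.
\]
On the event $\{\Delta>t\}$ we have $1-e^{-\Delta/t}>1/2$. Therefore
\[
\P(\Delta>t)\leq2\,\E\bigl[1-e^{-\Delta/t}\bigr]\leq\frac{2\sqrt2\,h}{\kappa}\sqrt{\psi(1/t)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix an integer $m\ge0$. In Lemma \ref{chase} take $h_n=2^{-(m+n)}$ and $t_n=S_{a_n}$, so that $T=4^{-m}/12$. The first hypothesis of the lemma is \eqref{record}. The second says that $S_{a_n+h_n}-S_{a_n}\leq4^{-(m+n+2)}$ for all $n\ge0$. By Lemma \ref{tail} and a union bound,
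\begin{equation}\label{union}
\P\bigl(2^{-m}\notin K_{4^{-m}/12}\bigr)\leq\frac3\kappa\sum_{k\geq m}2^{-k}\sqrt{\psi(4^{k+2})}.
\end{equation}
By the definition of regular variation, $\psi(4u)/\psi(u)\to4^\alpha$ as $u\to\infty$. So the ratio of consecutive terms of the series tends to $2^{\alpha-1}<1$, and the right side of \eqref{union} tends to $0$ as $m\to\infty$. Since the hulls increase, $\P(K_t\cap(0,\infty)=\emptyset)=0$ for each $t>0$. Taking $t=1,\frac12,\frac13,\ldots$ gives \eqref{goal}, and hence the theorem.
\end{proof}

\noindent{\bf Example}: Stable and tempered stable subordinators have Laplace exponent $\psi(u)=(u+\theta)^\alpha-\theta^\alpha\leq u^\alpha$, where $\theta\geq0$. For any $x>0$, the same union bound with $h_n=2^{-n}x$ gives
\[
\P\bigl(x\notin K_{x^2/12}\bigr)\leq\frac{3\cdot4^\alpha}{\kappa\,(1-2^{\alpha-1})}\,x^{1-\alpha}.
\]

\subsection{Time Changes without Regular Variation}\label{extension}

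For a general subordinator the series in \eqref{union} may diverge. We then let the path choose the gaps $h_n$, and show that they shrink on average.

\begin{proof}[Proof of Proposition \ref{general}]
Neither lemma used regular variation. By dominated convergence, $\psi(u)/u\to0$ as $u\to\infty$. So for every sufficiently small $\delta>0$, Lemma \ref{tail} gives
\[
\P\bigl(2\sqrt{S_h}>r\bigr)\leq\frac{3h}{\kappa}\sqrt{\psi(4/r^2)}\leq\frac{h}{16r}
\qquad\text{for } h>0 \text{ and } 0<r\leq\delta.
\]
Putting $r=v^2$ and integrating over $0<v<\sqrt\delta$, we obtain
\begin{equation}\label{contract}
\E\Bigl[\bigl(\delta\wedge2\sqrt{S_h}\bigr)^{1/2}\Bigr]
\leq\int_0^\infty\Bigl(1\wedge\frac{h}{16v^2}\Bigr)\mathrm dv=\frac{\sqrt h}{2}.
\end{equation}

Fix $x\in(0,\delta)$. Starting from $a_0=0$ and $h_0=x$, define
\[
a_{n+1}=a_n+h_n,\qquad h_{n+1}=2\sqrt{S_{a_{n+1}}-S_{a_n}}>0.
\]
By induction, $\tau_{a_n}$ is a stopping time for the L\'evy process $(B,D)$, and $h_0,\ldots,h_n$ are determined by the path up to that time. By the strong Markov property, $(h_n)$ is a Markov chain which moves from $h$ to a copy of $2\sqrt{S_h}$.

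Let $N=\inf\{n:h_n\geq\delta\}$ and $Z_n=(\delta\wedge h_n)^{1/2}\,\mathbf 1_{\{n\leq N\}}$. By \eqref{contract},
\[
\E[Z_{n+1}]\leq\tfrac12\,\E\bigl[\sqrt{h_n}\,\mathbf 1_{\{n<N\}}\bigr]\leq\tfrac12\,\E[Z_n],
\]
so $\E[\sum_n Z_n]\leq2\sqrt x$. By Markov's inequality, $\sum_nZ_n<\sqrt\delta$ with probability at least $1-2\sqrt{x/\delta}$. On this event $N=\infty$, since otherwise $Z_N=\sqrt\delta$, and consequently $\sum_n h_n^2\leq(\sum_nZ_n)^4<\delta^2$. Lemma \ref{chase} with $t_n=S_{a_n}$ then gives $x\in K_{\delta^2/4}$. Letting $x\downarrow0$ shows that $K_{\delta^2/4}$ meets $(0,\infty)$ almost surely. Since $\delta$ can be arbitrarily small, \eqref{goal} follows.
\end{proof}

\end{document}
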